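# Categorical resolutions from smooth birational models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a projective scheme over a perfect field of arbitrary characteristic, stratified by open subsets of smooth projective varieties $Y_j$. We prove that $X$ has a categorical resolution $\pi_*\colon\widetilde{\mathcal D}\to D^b(X)$ which is a Verdier localization, with $\widetilde{\mathcal D}$ glued from copies of the $D^b(Y_j)$. No morphism from $Y_j$ to $X$ is required. In every characteristic this applies to all rational fourfolds, all normal rational fivefolds and all spherical varieties.

## 1. Introduction

A singular variety can be studied by placing its perfect complexes inside a smooth and proper category. Following [Kuz08], a *categorical resolution* of a projective scheme $X$ consists of an admissible subcategory $\widetilde{\mathcal D}$ of the derived category of a smooth projective variety, together with functors
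$$\pi^*\colon \operatorname{Perf}(X)\to\widetilde{\mathcal D},\qquad \pi_*\colon\widetilde{\mathcal D}\to D^b(X),$$
such that $\pi^*$ is left adjoint to $\pi_*$ and $\mathrm{id}\to\pi_*\pi^*$ is an isomorphism. It recovers all of $D^b(X)$ when $\pi_*$ is a *Verdier localization*, that is, when $\widetilde{\mathcal D}/\ker\pi_*\to D^b(X)$ is an equivalence.

Fietz [Fie24] constructs such a resolution for an isolated $A_2$ singularity in characteristic different from $2$, starting from one explicit blow-up. For arbitrary singularities in characteristic zero, existence is due to Kuznetsov–Lunts [KL15] and the localization property to Efimov [Efi20]. Both proofs follow a resolution of singularities by blow-ups in smooth centres. The recent localization theorems of Shen–Sun [SS26] and Lank [Lan26] likewise start from a proper morphism onto $X$. This dependence is the obstacle in positive characteristic. We show that birational information is enough.

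**Definition 1.1.** A projective scheme $X$ is *stratified by* smooth projective varieties $Y_1,\dots,Y_s$ if there are closed subsets $\emptyset=X_0\subset X_1\subset\dots\subset X_s=X$ such that each $X_j\setminus X_{j-1}$, with its reduced structure, is isomorphic to an open subscheme of $Y_j$.

Nothing is assumed about the boundary of the stratum in $Y_j$, and the rational map $Y_j\dashrightarrow X$ may have arbitrary indeterminacy. Here is the main theorem.

**Theorem 1.2.** *Let $X$ be a projective scheme over a perfect field, stratified by $Y_1,\dots,Y_s$. Then $X$ has a categorical resolution $(\widetilde{\mathcal D},\pi_*,\pi^*)$ such that*

1. *$\pi_*$ induces an equivalence $\widetilde{\mathcal D}/\ker\pi_*\simeq D^b(X)$;*
2. *$\widetilde{\mathcal D}$ has a semiorthogonal decomposition in which every component is one of the $D^b(Y_j)$.*

Noetherian induction gives the following consequence.

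**Corollary 1.3.** *Suppose that every variety of dimension at most $d$ over a perfect field $k$ is birational to a smooth projective variety. Then every projective $k$-scheme of dimension at most $d$ has a categorical resolution which is a Verdier localization.*

We also obtain unconditional results beyond dimension three, the range of the resolution theorem of Cossart–Piltant [CP08, CP09].

**Theorem 1.4.** *Let $X$ be a projective variety over a perfect field $k$. In each of the following cases $X$ has a categorical resolution which is a Verdier localization.*

1. *$\dim X=4$ and $X$ is birational to a smooth projective variety.*
2. *$\dim X=5$, $X$ is normal, and $X$ is birational to a smooth projective variety.*
3. *$k$ is algebraically closed, and a connected solvable affine algebraic group $B$ acts on $X$ with $\operatorname{trdeg}k(X')^B\le3$ for every $B$-stable subvariety $X'$. If $B$ has finitely many orbits, for instance if $X$ is spherical, the resolution can be chosen to have a full exceptional collection.*

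We do not prove that every variety in positive characteristic has a categorical resolution: the stratification is a real hypothesis. We also make no claim about crepancy or finite generation of the kernel. Minimal resolutions need not exist even in characteristic zero [HS26].

Let us outline the proof. Write $X=U\sqcup Z$, with $U$ open both in $X$ and in a smooth projective $Y$. The closure of the graph gives a functor $F\colon\operatorname{Perf}(X)\to D^b(Y)$, whose failure to be fully faithful is a complex supported on $Z\times Z$. By induction this complex factors through a smooth and proper category. This lets us modify $F$ in two ways, to functors $\widetilde F$ and $\widetilde G$ with
$$\operatorname{Hom}(x,y)\cong\operatorname{Hom}(\widetilde Fx,\widetilde Gy).$$
The two functors differ only along $Z$. Gluing in a Koszul thickening of $Z$ cancels the difference and produces a fully faithful functor. A second gluing makes the pushforward a localization.

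Gluing along the strata and resolving nilpotents by gluing are ideas of [KL15]. The embedding of a pullback into a lax pullback appears in [Tam18], and the use of Koszul thickenings is modelled on [KST18]. That a decomposition of the diagonal can produce a smooth compactification is the theme of [Efi23], for exceptional collections. The main new steps are Lemmas 4.2 and 4.3, which replace the blow-up square of [KL15], and Proposition 4.5, which replaces the localization argument of [Efi20].

**Notations and conventions.** The field $k$ is perfect. A *category* is a small idempotent complete pretriangulated dg category over $k$, or equivalently a $k$-linear stable $\infty$-category of this kind. Functors are exact and $k$-linear. All operations are derived, and all diagrams and (co)limits are homotopy coherent. We write $\mathcal C(x,y)$ and $\operatorname{Nat}(F,G)$ for the complexes of morphisms and of natural transformations, and $\operatorname{fib}=\operatorname{cone}[-1]$.

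## 2. Preliminaries

### 2.1. Bimodules and gluing

For a category $\mathcal P$ put $\widehat{\mathcal P}=\operatorname{Fun}(\mathcal P,D^b(k))$. A functor $\iota\colon\mathcal P\to\mathcal P'$ induces a restriction functor $\widehat\iota\colon\widehat{\mathcal P'}\to\widehat{\mathcal P}$, $t\mapsto t\iota$.

A *bimodule* over $(\mathcal P_1,\mathcal P_2)$ is a functor $\mathcal P_1^{\rm op}\otimes\mathcal P_2\to D^b(k)$. Two functors $F_i\colon\mathcal P_i\to\mathcal A$ to a proper category define a bimodule $\mathcal A(F_1,F_2)$. When $\mathcal A=D^b(k)$ we denote it by $[F_1,F_2]$.

The *gluing* $\mathcal P_1\times_\Phi\mathcal P_2$ along a bimodule $\Phi$ has objects $(x_1,x_2,\xi)$, where $x_i\in\mathcal P_i$ and $\xi\in\Phi(x_1,x_2)$ is closed of degree zero. Its morphism complexes are
$$\mathcal P_1(x_1,y_1)\times_{\Phi(x_1,y_2)}\mathcal P_2(x_2,y_2).\tag{2.1}$$
We use the following standard facts; see [KL15, §4 and Appendix A].

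- The gluing has a semiorthogonal decomposition with components $\mathcal P_1$ and $\mathcal P_2$. The projection to $\mathcal P_1$ has the right adjoint $x_1\mapsto(x_1,0,0)$.
- If $\Phi=\mathcal A(F_1,F_2)$, a functor into the gluing is a triple $(r_1,r_2,\xi\colon F_1r_1\to F_2r_2)$.
- A functor from the gluing to $\mathcal A$ is a triple $(\Psi_1,\Psi_2,\mu)$, with $\Psi_i\colon\mathcal P_i\to\mathcal A$ and $\mu\colon\Phi\to\mathcal A(\Psi_1,\Psi_2)$. It sends $(x_1,x_2,\xi)$ to $\operatorname{fib}\mu(\xi)$.

A category is *geometric* if it is an admissible subcategory of $D^b(W)$ for a smooth projective $W$. It is then smooth and proper, and a retract of $D^b(W)$. Functors between geometric categories have both adjoints.

**Theorem 2.1** ([Orl16, Theorem 4.15]). *The gluing of two geometric categories along a bimodule is geometric.*

### 2.2. Thickenings

Let $X$ be a closed subset of a projective space $\mathbb P$. A *thickening* of $X$ is an $E_\infty$-algebra $\mathcal R$ in $D_{\rm qc}(\mathbb P)$, with bounded coherent cohomology in degrees $\le0$, such that $H^0(\mathcal R)$ is the structure sheaf of a closed subscheme with support $X$. We write $\operatorname{Perf}(\mathcal R)$ for the thick subcategory of $\mathcal R$-modules generated by the twists $\mathcal R(j)$, and $D^b(\mathcal R)$ for the modules with bounded coherent cohomology.

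For $W$ smooth and projective, functors $\operatorname{Perf}(\mathcal R)\to D_{\rm qc}(W)$ correspond to kernels, that is, to $\mathcal R\boxtimes\mathcal O_W$-modules [BFN10]. By Beilinson's resolution on $\mathbb P$, such a functor takes values in $D^b(W)$ exactly when its kernel is bounded coherent. Thus
$$\operatorname{Fun}(\operatorname{Perf}(\mathcal R),D^b(W))\simeq D^b(\mathcal R\boxtimes\mathcal O_W),\qquad\widehat{\operatorname{Perf}(\mathcal R)}\simeq D^b(\mathcal R).$$
Likewise, bimodules over $(\operatorname{Perf}(\mathcal R_1),\operatorname{Perf}(\mathcal R_2))$ correspond to $M\in D^b(\mathcal R_1\boxtimes\mathcal R_2)$, through $(x,y)\mapsto R\Gamma((x^\vee\boxtimes y)\otimes M)$.

Call a category *standard* if it is geometric or of the form $\operatorname{Perf}(\mathcal R)$.

**Lemma 2.2.** *If $\mathcal P_1,\mathcal P_2$ are standard and $\psi_i,\psi_i'\in\widehat{\mathcal P_i}$, then*
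$$\operatorname{Nat}(\psi_1,\psi_1')\otimes\operatorname{Nat}(\psi_2',\psi_2)\xrightarrow{\ \sim\ }\operatorname{Hom}([\psi_1',\psi_2'],[\psi_1,\psi_2]).$$

*Proof.* The assertion passes to retracts, so let $\mathcal P_i=\operatorname{Perf}(\mathcal R_i)$. In terms of kernels it says that
$$\operatorname{Hom}(M_1',M_1)\otimes\operatorname{Hom}(M_2',M_2)\to\operatorname{Hom}(M_1'\boxtimes M_2',M_1\boxtimes M_2)$$
is an isomorphism for $M_i,M_i'\in D^b(\mathcal R_i)$. This holds when the $M_i'$ are perfect. In general, $M_i'$ receives a map from a perfect module with cone in arbitrarily negative degrees. All the complexes involved are bounded below, so a sufficiently good approximation changes neither side in a given degree. ∎

### 2.3. Verdier localizations

Following [KS23], a functor $q\colon\mathcal T\to\mathcal B$ is a *contraction* if $\mathcal T/\ker q\to\mathcal B$ is fully faithful and every object of $\mathcal B$ is a summand of an object in the image. Contractions are closed under composition.

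Call $b\in\mathcal B$ *liftable* if every morphism $b\to q(t)$ can be written as $b\cong q(s)\xrightarrow{q(g)}q(t)$ for some $g\colon s\to t$. If $q$ is a contraction, every object in its image is liftable, by the calculus of fractions. There is a converse.

**Lemma 2.3.** *If the liftable objects generate $\mathcal B$ as a thick subcategory, then $q$ is a contraction.*

*Proof.* Let $b$ be liftable. Taking $t=0$ gives $s_0$ with $q(s_0)\cong b$. We claim that
$$\operatorname{Hom}_{\mathcal T/\ker q}(s_0,t)\to\operatorname{Hom}_{\mathcal B}(q s_0,qt)\tag{2.2}$$
is bijective for all $t$.

Given $f\colon b\to qt$, a lift of $(1,f)\colon b\to q(s_0\oplus t)$ is a roof representing $f$. Conversely, suppose that a roof $s_0\leftarrow s\xrightarrow{g}t$ has $q(g)=0$. Then $b\cong qs$ factors through $q(\operatorname{fib}g)$. Lifting this factorization gives a morphism $s'\to s$ which is inverted by $q$ and whose composite with $g$ vanishes. This proves the claim.

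The objects $s_0$ for which (2.2) is always bijective form a thick subcategory $\mathcal G$ of $\mathcal T/\ker q$. Its image is a dense triangulated subcategory of $\mathcal B$. So for every $t$ there is $s\in\mathcal G$ with $qs\cong q(t\oplus t[1])$. This isomorphism lifts to the quotient, where it is again an isomorphism. Hence $t\in\mathcal G$. ∎

We call $\iota\colon\mathcal P\to\mathcal P'$ *localizing* if it is fully faithful and $\widehat\iota$ is a contraction. Localizing functors are closed under composition.

## 3. Factorable bimodules and reduction to the reduced case

Fix the varieties $Y_1,\dots,Y_s$. A category is *assembled* if it is zero or is obtained from the $D^b(Y_j)$ by iterated gluing. Assembled categories are geometric by Theorem 2.1.

**Definition 3.1.** A bimodule is *factorable* if it is isomorphic to $\mathcal A(F_1,F_2)$ with $\mathcal A$ assembled. A category $\mathcal P$ is *resolvable* if every functor from $\mathcal P$ to a geometric category factors through a localizing functor $\mathcal P\to\mathcal T$ with $\mathcal T$ assembled.

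It suffices to test resolvability on functors to categories $D^b(W)$. An assembled category is resolvable by means of its identity functor.

### 3.1. Morphisms of factorable bimodules

Let $\mathcal P_1,\mathcal P_2$ be standard and let $\mathcal A',\mathcal A$ be geometric. Fix functors $F_i'\colon\mathcal P_i\to\mathcal A'$ and $F_i\colon\mathcal P_i\to\mathcal A$. A triple
$$\Theta\colon\mathcal A'\to\mathcal A,\qquad\alpha\colon F_1\to\Theta F_1',\qquad\beta\colon\Theta F_2'\to F_2$$
defines a morphism $\mathcal A'(F_1',F_2')\to\mathcal A(F_1,F_2)$ by $f\mapsto\beta\circ\Theta(f)\circ\alpha$. The category of pairs $(\Theta,\alpha)$ has finite limits, so it is cofiltered.

**Lemma 3.2.** *This construction gives an isomorphism*
$$\operatorname*{colim}_{(\Theta,\alpha)}\operatorname{Nat}(\Theta F_2',F_2)\xrightarrow{\ \sim\ }\operatorname{Hom}\big(\mathcal A'(F_1',F_2'),\mathcal A(F_1,F_2)\big).$$
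*In particular, every morphism between these bimodules comes from a triple $(\Theta,\alpha,\beta)$.*

*Proof.* Let $\mathcal E=\operatorname{Fun}(\mathcal A',\mathcal A)$, and consider the $\mathcal E$-modules
$$L(\Theta)=\operatorname{Nat}(F_1,\Theta F_1'),\qquad R(\Theta)=\operatorname{Nat}(\Theta F_2',F_2).$$
The module $L$ is the filtered colimit of the modules $\mathcal E(\Theta,-)$ over the pairs $(\Theta,\alpha)$. Hence the left side is $R\otimes_{\mathcal E}L$, and both sides are exact in each of the four functors.

Since $\mathcal A$ is smooth and proper, its identity lies in the thick subcategory generated by the functors $\mathcal A(a',-)\otimes a$. The same holds for $\mathcal A'$. We may therefore assume that $F_i=\psi_i\otimes a_i$ and $F_i'=\psi_i'\otimes a_i'$, with $\psi_i,\psi_i'\in\widehat{\mathcal P_i}$.

The module $\Theta\mapsto\mathcal A(a_1,\Theta a_1')$ is corepresented by $\mathcal A'(a_1',-)\otimes a_1$. So
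$$R\otimes_{\mathcal E}L\cong\operatorname{Nat}(\psi_1,\psi_1')\otimes\operatorname{Nat}(\psi_2',\psi_2)\otimes\operatorname{Hom}_k\big(\mathcal A'(a_1',a_2'),\mathcal A(a_1,a_2)\big),$$
and the assertion is Lemma 2.2. ∎

**Lemma 3.3.** *Let $\mu$ be the morphism defined by $(\Theta,\alpha,\beta)$. Let $\widetilde{\mathcal A}$ be the gluing of $\mathcal A'$ and $\mathcal A$ along $\mathcal A(\Theta,\mathrm{id})$, and put*
$$\widetilde F_1=(F_1',\operatorname{cone}\alpha,\mathrm{can}),\qquad\widetilde F_2=(F_2',F_2,\beta).$$
*Then $\widetilde{\mathcal A}(\widetilde F_1,\widetilde F_2)\cong\operatorname{fib}\mu$, compatibly with the maps to $\mathcal A'(F_1',F_2')$. In particular, factorable bimodules over standard categories form a triangulated subcategory.*

*Proof.* By (2.1), the left side is
$$\mathcal A'(F_1',F_2')\times_{\mathcal A(\Theta F_1',F_2)}\mathcal A(\operatorname{cone}\alpha,F_2).$$
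The last factor is the fibre of $\mathcal A(\Theta F_1',F_2)\to\mathcal A(F_1,F_2)$. ∎

### 3.2. Gluing resolutions

**Proposition 3.4.** *Let $\mathcal P_1,\mathcal P_2$ be standard and resolvable, and let $\Phi$ be factorable. Then $\mathcal P_1\times_\Phi\mathcal P_2$ is resolvable. The localizing functors can be taken of the form*
$$e=e_1\times e_2\colon\mathcal P_1\times_\Phi\mathcal P_2\to\mathcal T_1\times_{\Phi'}\mathcal T_2,$$
*with $e_1=\mathrm{id}$ if $\mathcal P_1$ is assembled.*

*Proof.* Write $\Phi=\mathcal A'(F_1',F_2')$, and let $(\Psi_1,\Psi_2,\mu)$ be a functor to a geometric category. By Lemma 3.2, $\mu$ comes from a triple $(\Theta,\alpha,\beta)$.

The triples $(\Psi_1,F_1',\alpha)$ and $(F_2',\Psi_2,\beta)$ are functors from $\mathcal P_1$ and $\mathcal P_2$ to gluings of geometric categories. So they factor through localizing functors $e_i\colon\mathcal P_i\to\mathcal T_i$ with $\mathcal T_i$ assembled. Thus $F_i'$, $\Psi_i$, $\alpha$ and $\beta$ extend to the $\mathcal T_i$. Hence $\Phi$ extends to a bimodule $\Phi'$, and $\mu$ extends as well. The functor $e$ is fully faithful by (2.1), and the given functor factors through it.

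To see that $\widehat e$ is a contraction, it suffices by Lemma 2.3 to show that $(0,\psi_2,0)$ and $(\psi_1,0,0)$ are liftable whenever $\psi_i$ is in the image of $\widehat{e_i}$. Let $t=(t_1,t_2,\nu)$, with $t_i\in\widehat{\mathcal T_i}$ and $\nu\colon\Phi'\to[t_1,t_2]$.

A morphism $(0,\psi_2,0)\to te$ is just a morphism $\psi_2\to t_2e_2$. It lifts because $e_2$ is localizing.

A morphism $(\psi_1,0,0)\to te$ consists of $f_1\colon\psi_1\to t_1e_1$ and a nullhomotopy $h$ of the induced map $\Phi\to[\psi_1,t_2e_2]$. After lifting $f_1$, we may assume that it is the identity. We have
$$\operatorname{colim}\operatorname{Hom}(\Phi',[t_1',t_2'])\xrightarrow{\ \sim\ }\operatorname{Hom}(\Phi,[t_1e_1,t_2e_2]),$$
where the filtered colimit runs over the morphisms $t_1'\to t_1$ and $t_2\to t_2'$ inverted by $\widehat{e_1}$ and $\widehat{e_2}$. Indeed, the $\mathcal T_i$ are smooth and proper, so it suffices to check this for $\Phi'=[u_1,u_2]$. In that case it follows from Lemma 2.2 and the formula for morphisms in a Verdier quotient.

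Therefore $h$ comes from a nullhomotopy of some $\Phi'\to[t_1',t_2']$. This is a lift of $\Phi'\to[t_1',t_2]$ to a map $\nu'\colon\Phi'\to[t_1',\kappa]$, where $\kappa=\operatorname{fib}(t_2\to t_2')$. Since $\kappa e_2=0$, the morphism $(t_1',\kappa,\nu')\to t$ is the required lift. ∎

### 3.3. Nilpotent extensions

**Proposition 3.5.** *Let $X\subset\mathbb P$ be a reduced closed subscheme. Suppose that $\operatorname{Perf}(X)$ is resolvable and that all bimodules over $(\operatorname{Perf}(X),\operatorname{Perf}(X))$ are factorable. Then $\operatorname{Perf}(\mathcal R)$ is resolvable for every thickening $\mathcal R$ of $X$.*

*Proof.* For any thickening $\mathcal S$ of $X$, the category $D^b(\mathcal S\boxtimes\mathcal S)$ is generated under shifts and cones by sheaves on $X\times X$. So all its objects are factorable, by Lemma 3.3.

Using the Postnikov tower and the powers of the nilradical, write $\mathcal R\to\mathcal O_X$ as a finite composite of square-zero extensions [Lur17, §7.4.1]. By induction we may assume that
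$$\mathcal R=\mathcal S\times_{d_1,\mathcal S',d_2}\mathcal S,$$
where $\mathcal S$ and $\mathcal S'$ are thickenings and $\operatorname{Perf}(\mathcal S)$ is resolvable. Let $\mathcal P'$ be the gluing of two copies of $\operatorname{Perf}(\mathcal S)$ along $\operatorname{Perf}(\mathcal S')(d_1^*,d_2^*)$. It is resolvable by Proposition 3.4. Base change defines a functor $\iota\colon\operatorname{Perf}(\mathcal R)\to\mathcal P'$, which is fully faithful by (2.1) and the pullback description of $\mathcal R$.

A functor $\mathcal P'\to D_{\rm qc}(W)$ is a pair of $\mathcal S\boxtimes\mathcal O_W$-modules $\Psi_1,\Psi_2$ with a map $d_{2*}d_1^*\Psi_1\to\Psi_2$. As $d_{2*}d_1^*$ is right t-exact, these data can be truncated componentwise. The restriction along $\iota$ is the fibre of the induced map $\Psi_1\to\Psi_2$ of $\mathcal R\boxtimes\mathcal O_W$-modules.

Let $\Psi\in D^b(\mathcal R\boxtimes\mathcal O_W)$, and let $\iota_!\Psi=(\Psi_1,\Psi_2)$ be its left Kan extension. By adjunction $\Psi_1=\mathcal S\otimes_{\mathcal R}\Psi$. Since $\iota$ is fully faithful, $\operatorname{fib}(\Psi_1\to\Psi_2)=\Psi$. So both components are bounded above with coherent cohomology, and $\Psi_1\to\Psi_2$ is an isomorphism on $H^i$ for $i\ll0$. For $N\gg0$, the truncation $\tau^{\ge-N}\iota_!\Psi$ is therefore bounded coherent and still restricts to $\Psi$.

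This shows that every functor to $D^b(W)$ factors through $\iota$. Now let $W$ be a point. Every morphism from $\iota_!\Psi$ to a bounded object factors through such a truncation, so every $\Psi$ is liftable. Hence $\iota$ is localizing, and the proposition follows. ∎

## 4. Categorical resolutions of stratified schemes

We prove the following two statements for reduced $X$ by induction on the number of strata.

- **(F)** For every projective scheme $T$, every bimodule over $(\operatorname{Perf}(T),\operatorname{Perf}(X))$ is factorable.
- **(R)** The category $\operatorname{Perf}(X)$ is resolvable.

Both hold for $X=\emptyset$. For the inductive step, let $Z\subset X$ be a reduced closed subscheme satisfying (F) and (R). Suppose that $U=X\setminus Z$ is open in $Y$, which is one of the $Y_j$. Put $\mathcal P=\operatorname{Perf}(X)$.

Let $\Gamma\subset X\times Y$ be the closure of $U$, with projections $p$ to $X$ and $q$ to $Y$. By separatedness, $p^{-1}(U)=q^{-1}(U)=U$. Put
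$$F=q_*p^*\colon\mathcal P\to D^b(Y).$$

Choose forms $g_1,\dots,g_c$ cutting out $Z$ in $X$. Let $K_n$ be the Koszul algebra of $g_1^n,\dots,g_c^n$ over $\mathcal O_X$, and let $I_n=\operatorname{fib}(\mathcal O_X\to K_n)$. Then $\operatorname{colim}I_n^\vee=j_*\mathcal O_U$, where $j$ denotes the inclusion of $U$. Define $K_n'$ and $I_n'$ on $Y$ in the same way, using equations of $Y\setminus U$.

The category $\mathcal P_n=\operatorname{Perf}(K_n)$ is resolvable by Proposition 3.5. Since $K_n$ is perfect over $X$, base change $r_n\colon\mathcal P\to\mathcal P_n$ has a right adjoint $i_n\colon\mathcal P_n\to\mathcal P$. The unit $\mathrm{id}\to i_nr_n$ gives, for functors $G$ on $\mathcal P$ and $H$ on $\mathcal P_n$,
$$\operatorname{Nat}(Gi_n,H)\cong\operatorname{Nat}(G,Hr_n).\tag{4.1}$$

A functor $G$ from $\mathcal P$ to a geometric category is *supported on $Z$* if $G(\mathcal O_u)=0$ for all closed points $u\in U$. Such a functor factors through $r_n$ for all large $n$. Indeed, we may take the target to be $D^b(W)$. The kernel is then supported on $Z\times W$, so it is pushed forward from an infinitesimal neighbourhood of $Z\times W$ [Rou08, Lemma 7.40].

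Finally, if $M$ is bounded coherent, then $\operatorname{Hom}(M,-)$ commutes with sequential colimits that are uniformly bounded below. We use this without further comment.

### 4.1. Extending kernels

**Lemma 4.1.** *Let $T$ be projective and $M\in D^b(X\times T)$. There are $\Theta\in D^b(Y\times T)$ and a morphism $M\to(p\times1)_*(q\times1)^*\Theta$ in $D^b(X\times T)$ which is an isomorphism over $U\times T$.*

*Proof.* Extend $M|_{U\times T}$ to $\Theta_0\in D^b(Y\times T)$, and put $\Theta_n=\Theta_0\otimes I_n'^\vee$. Since $Y$ is smooth, $q$ has finite Tor dimension. So the complexes $(p\times1)_*(q\times1)^*\Theta_n$ are coherent and uniformly bounded. They all restrict to $M|_{U\times T}$, and their colimit is $j_*j^*M$. The unit $M\to j_*j^*M$ factors through one of them. ∎

The kernel $(p\times1)_*(q\times1)^*\Theta$ defines the bimodule
$$(x,y)\mapsto\operatorname{Hom}_Y(\Theta(x^\vee)^\vee,Fy)$$
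over $(\operatorname{Perf}(T),\mathcal P)$, and this is factorable. The cone of the morphism in Lemma 4.1 is built from sheaves on $Z\times T$. So (F) for $Z$ and Lemma 3.3 give **(F) for $X$**.

### 4.2. A fully faithful functor

**Lemma 4.2.** *There are an assembled gluing $\widetilde{\mathcal A}$ of $D^b(Y)$ with a category $\mathcal A$, functors $\widetilde F,\widetilde G\colon\mathcal P\to\widetilde{\mathcal A}$ and a natural transformation $\eta\colon\widetilde F\to\widetilde G$ with the following properties.*

1. *The first components of $\widetilde F$ and $\widetilde G$ are $F$, and that of $\eta$ is the identity.*
2. *The second components of $\widetilde F$ and $\widetilde G$ are supported on $Z$.*
3. *The map $\mathcal P(x,y)\to\widetilde{\mathcal A}(\widetilde Fx,\widetilde Gy)$, $f\mapsto\widetilde G(f)\eta_x$, is an isomorphism.*

*Proof.* Define a bimodule $N$ by the triangle
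$$\mathcal P(\mathrm{id},\mathrm{id})\to D^b(Y)(F,F)\xrightarrow{\ \mu\ }N.$$
We have $F\mathcal O_u=\mathcal O_u$ and $(Fx)|_U=x|_U$. Hence $N(\mathcal O_u,-)=0$ and $N(-,\mathcal O_u)=0$ for $u\in U$. So the kernel of $N$ is built from sheaves on $Z\times Z$. By (F) for $Z$ and the formulas in Lemma 3.3, we can write $N=\mathcal A(N_1,N_2)$ with $\mathcal A$ assembled and $N_1,N_2$ supported on $Z$.

Represent $\mu$ by a triple $(\Theta,\alpha,\beta)$. We claim that $\Theta F$ can be assumed to be supported on $Z$. By adjunction, $\beta$ corresponds to a morphism $F\to\Theta^RN_2$. On kernels this is a morphism $\mathcal O_\Gamma\to M$ in $D^b(X\times Y)$, with $M$ supported on $Z\times Y$. The two supports are disjoint over $X\times U$, so
$$\operatorname*{colim}_n\operatorname{Hom}(I_n'\otimes\mathcal O_\Gamma,M)=\operatorname{Hom}_{X\times U}(\mathcal O_\Gamma,M)=0.$$
Thus $\beta$ factors through $\Theta(K_n'\otimes F)$ for some $n$. Replace $\Theta$ by $\Theta(K_n'\otimes-)$, and $\alpha$ by the evident composite. This does not change $\mu$ and proves the claim.

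Lemma 3.3 now gives functors $\widetilde F=(F,\operatorname{cone}\alpha,\mathrm{can})$ and $\widetilde G=(F,N_2,\beta)$ satisfying (2). It also gives an isomorphism $\mathcal P(\mathrm{id},\mathrm{id})\cong\widetilde{\mathcal A}(\widetilde F,\widetilde G)$ over $D^b(Y)(F,F)$. A morphism out of the diagonal bimodule is a natural transformation $\eta$, and (1) and (3) follow. ∎

**Lemma 4.3.** *Every functor $\Psi\colon\mathcal P\to D^b(W)$ factors through a fully faithful functor $\iota\colon\mathcal P\to\mathcal T$ with $\mathcal T$ assembled. Moreover, there is a functor $\rho\colon\mathcal T\to D^b(Y)$, with right adjoint $\sigma$, such that $\rho\iota=F$ and the unit $\mathrm{id}\to\sigma\rho$ is an isomorphism on $\iota\mathcal O_u$ for all closed points $u\in U$.*

*Proof.* Lemma 4.1 gives a functor $\Theta\colon D^b(Y)\to D^b(W)$ and a triangle
$$\Psi\to\Theta F\xrightarrow{\ \delta\ }D$$
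with $D$ supported on $Z$. The functor $C=\operatorname{cone}\eta$ is also supported on $Z$. Choose $n$ such that $C\cong C_nr_n$ and $D\cong D_nr_n$, and write $r=r_n$, $i=i_n$.

By (4.1), the map $\widetilde G\to C$ corresponds to a map $\widetilde Gi\to C_n$. Let $H\colon\mathcal P_n\to\widetilde{\mathcal A}$ be its fibre. We obtain a square
$$\begin{array}{ccc}\widetilde F&\xrightarrow{\ \eta\ }&\widetilde G\\ {\scriptstyle\xi}\downarrow&&\downarrow\\ Hr&\longrightarrow&\widetilde Gir,\end{array}$$
which is cartesian because both rows have cone $C$. Let $\mathcal P'$ be the gluing of $\widetilde{\mathcal A}$ and $\mathcal P_n$ along the factorable bimodule $\widetilde{\mathcal A}(\mathrm{id},H)$. Put $\iota_0=(\widetilde F,r,\xi)\colon\mathcal P\to\mathcal P'$.

Consider the diagram
$$\begin{array}{ccccc}\mathcal P(x,y)&\to&\widetilde{\mathcal A}(\widetilde Fx,\widetilde Fy)&\to&\widetilde{\mathcal A}(\widetilde Fx,\widetilde Gy)\\ \downarrow&&\downarrow&&\downarrow\\ \mathcal P_n(rx,ry)&\to&\widetilde{\mathcal A}(\widetilde Fx,Hry)&\to&\widetilde{\mathcal A}(\widetilde Fx,\widetilde Giry).\end{array}$$
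The right square is cartesian. Since $\mathcal P_n(rx,ry)=\mathcal P(x,iry)$, both horizontal composites are isomorphisms by Lemma 4.2(3). Hence the left square is cartesian. By (2.1), this says that $\iota_0$ is fully faithful.

Next we extend $\Psi$ to $\mathcal P'$. Let $\Psi_1$ be the projection $\widetilde{\mathcal A}\to D^b(Y)$ followed by $\Theta$. By (4.1), $\delta$ corresponds to a map $\Theta Fi\to D_n$. The composite
$$\Psi_1H\to\Psi_1\widetilde Gi=\Theta Fi\to D_n$$
defines a functor $(\Psi_1,D_n,\mu)$ on $\mathcal P'$. Lemma 4.2(1) gives $\mu(\xi)=\delta$, so this functor restricts to $\Psi$.

By Proposition 3.4, it factors through a fully faithful functor
$$\mathrm{id}\times e_2\colon\mathcal P'\to\mathcal T=\widetilde{\mathcal A}\times_{\Phi'}\mathcal T_2.$$
Let $\iota=(\mathrm{id}\times e_2)\iota_0$, and let $\rho$ be the projection to $D^b(Y)$. All other components of $\iota\mathcal O_u$ vanish, which gives the last assertion. ∎

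### 4.3. The localization property

We need a bound on thickenings that does not depend on the objects involved.

**Lemma 4.4.** *Let $E,E'\in D^b(K_m)$. Every morphism $E\to E'$ in $D^b(X)$ comes from a morphism in $D^b(K_{2m})$.*

*Proof.* Regard $K_{2m}$ as the derived quotient of $\mathcal O_X$ by the $g_a^{2m}$. A map of derived $\mathcal O_X$-algebras out of it is a choice of nullhomotopy of each $g_a^{2m}$. Let $\epsilon_a$ be the Koszul generators of $K_m$. The two maps
$$K_{2m}\to K_m\rightrightarrows K_m\otimes_{\mathcal O_X}K_m$$
correspond to the nullhomotopies $g_a^m\epsilon_a\otimes1$ and $1\otimes g_a^m\epsilon_a$. Up to sign, their difference is the boundary of $\epsilon_a\otimes\epsilon_a$. So the two maps are homotopic.

It follows that the algebra map $K_m\otimes_{\mathcal O_X}K_m\to K_m\otimes_{K_{2m}}K_m$ has a retraction. Hence $K_m\otimes_{\mathcal O_X}E\to K_m\otimes_{K_{2m}}E$ is a split injection of $K_m$-modules. Now apply $\operatorname{Hom}_{K_m}(-,E')$. ∎

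Let $\iota\colon\mathcal P\to\mathcal T$ be as in Lemma 4.3. Let $\mathcal Q_n$ be the gluing of $\mathcal T$ and $\mathcal P_n$ along $\mathcal T(\mathrm{id},\iota i_n)$, and put
$$\iota_n=(\iota,r_n,\iota(\mathrm{unit}))\colon\mathcal P\to\mathcal Q_n.$$

**Proposition 4.5.** *For some $n$, the functor $\iota_n$ is localizing.*

*Proof.* The map $\mathcal P_n(r_nx,z)\to\mathcal T(\iota x,\iota i_nz)$ is an isomorphism, so $\iota_n$ is fully faithful for every $n$.

*Step 1: the choice of $n$.* On $\Gamma$ we have $\operatorname{colim}_\ell q^*I_\ell'^\vee=j_*\mathcal O_U$, and $p^*I_1^\vee$ is perfect. So for some $\ell$ the map $\mathcal O_\Gamma\to q^*I_\ell'^\vee$ factors through $\mathcal O_\Gamma\to p^*I_1^\vee$. Define an endofunctor of $\mathcal T$ by
$$\Lambda=\operatorname{fib}\big(\mathrm{id}\to\sigma\rho\to\sigma(I_\ell'^\vee\otimes\rho)\big).$$
By Lemma 4.3, $\Lambda\iota$ is supported on $Z$. So it factors through $r_m$ for some $m\ge1$. We take $n=2m$.

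*Step 2: for $\psi\in D^b(Z)$ and $a\in\widehat{\mathcal T}$, every morphism $\psi\to a\iota$ in $\widehat{\mathcal P}=D^b(X)$ lifts to $a\Lambda\iota$.* Put $M=a\sigma F\in D^b(X)$. The obstruction is the composite
$$\psi\to a\iota\to M\to a\sigma(I_\ell'^\vee\otimes F).$$
By the choice of $\ell$, the last arrow factors through $M\to M\otimes I_1^\vee$. So the obstruction factors through $\psi\to\psi\otimes I_1^\vee$. This map is adjoint to $I_1\otimes\psi\to\psi$, which vanishes because $\psi$ is a $K_1$-module.

*Step 3: every $\psi\in D^b(Z)$ is liftable.* By the Yoneda lemma and (4.1), an object $t$ of $\widehat{\mathcal Q_n}$ is a triple
$$t_1\in\widehat{\mathcal T},\qquad t_2\in D^b(K_n),\qquad\delta\colon t_1\iota\to t_2r_n,$$
and $t\iota_n=\operatorname{fib}\delta$. A morphism $f\colon\psi\to t\iota_n$ consists of $f_1\colon\psi\to t_1\iota$ and a nullhomotopy $h$ of $\delta f_1$.

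Apply Lemma 3.2 with $\mathcal A'=\mathcal T$, $\mathcal A=D^b(k)$ and $F_1'=F_2'=\iota$. Since $\iota$ is fully faithful, it gives
$$\operatorname*{colim}_{(a,\ \alpha\colon\psi\to a\iota)}\operatorname{Nat}(a\iota,t_2r_n)\xrightarrow{\ \sim\ }\operatorname{Nat}(\psi,t_2r_n).$$
So there is a morphism $(a,\alpha)\to(t_1,f_1)$ such that $h$ is induced by a nullhomotopy of $a\iota\to t_1\iota\to t_2r_n$. This nullhomotopy defines a morphism $(a,0,0)\to t$, and $f$ is the composite of $\alpha$ with its restriction.

By Step 2, $\alpha$ lifts to $\alpha'\colon\psi\to a\Lambda\iota$. Both objects come from $D^b(K_m)$. By Lemma 4.4, $\alpha'$ comes from a morphism in $D^b(K_n)$. Let $J\in D^b(K_n)$ be its cone, and put $s=(a\Lambda,J,\mathrm{can})$. Then $s\iota_n\cong\psi$, and
$$s\to(a\Lambda,0,0)\to(a,0,0)\to t$$
restricts to $f$.

*Step 4: conclusion.* Perfect complexes on $X$ correspond to the corepresentable modules $\mathcal P(x,-)$. These are liftable by the Yoneda lemma, with $s=\mathcal Q_n(\iota_nx,-)$. Since $U$ is smooth, $\operatorname{Perf}(X)$ and $D^b(Z)$ generate $D^b(X)$ as a thick subcategory. Lemma 2.3 applies. ∎

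The category $\mathcal Q_n$ is resolvable by Proposition 3.4. The functor $\Psi$ of Lemma 4.3 factors through $\iota$, hence through $\iota_n$. This proves **(R) for $X$** and completes the induction.

*Proof of Theorem 1.2.* By the induction and Proposition 3.5, $\mathcal P=\operatorname{Perf}(X)$ is resolvable, whether or not $X$ is reduced. Let $F_j\colon\mathcal P\to D^b(Y_j)$ be the functor defined by the closure of the $j$-th stratum in $X\times Y_j$. Apply resolvability to
$$(F_1,\dots,F_s)\colon\mathcal P\to\prod_jD^b(Y_j).$$
We obtain a localizing functor $\pi^*\colon\mathcal P\to\widetilde{\mathcal D}$, with $\widetilde{\mathcal D}$ assembled, through which every $F_j$ factors. In particular $\widetilde{\mathcal D}$ is geometric and (2) holds.

The essential image of the contraction $\widehat{\pi^*}$ is a triangulated subcategory of $\widehat{\mathcal P}=D^b(X)$. It contains the images of all the $\widehat{F_j}$. By Lemma 4.1 with $T$ a point, and induction on the strata, these images generate $D^b(X)$ under shifts and cones. So $\widehat{\pi^*}$ is a Verdier localization.

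For $t\in\widetilde{\mathcal D}$, let $\pi_*t\in D^b(X)$ be the object representing $x\mapsto\widetilde{\mathcal D}(\pi^*x,t)$. This gives the adjunction, and $\pi_*\pi^*\cong\mathrm{id}$ because $\pi^*$ is fully faithful. Finally, sending an object to the $k$-linear dual of the functor it represents gives equivalences
$$\widetilde{\mathcal D}\simeq\big(\widehat{\widetilde{\mathcal D}}\big)^{\rm op},\qquad D^b(X)\simeq\widehat{\mathcal P}^{\,\rm op}.$$
They identify $\pi_*$ with the opposite of $\widehat{\pi^*}$. This proves (1). ∎

## 5. Special cases

By [CP08, CP09], every variety of dimension at most three over $k$ is birational to a smooth projective variety. So every projective scheme of dimension at most three is stratified in the sense of Definition 1.1.

*Proof of Theorem 1.4.* (1) Remove a dense open subset of $X$ which is also open in a smooth projective model. The complement has dimension at most three, so Theorem 1.2 applies.

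(2) Let $Y$ be a smooth projective model of $X$, and let $U\subset X$ be the largest open subset on which $X\dashrightarrow Y$ is an open immersion. Let $E$ be a four-dimensional component of $X\setminus U$. As $X$ is normal, $E$ defines a divisorial valuation of $k(Y)$. Its centre on $Y$ has codimension at least two, since otherwise the two local rings would agree and $E$ would meet $U$.

By Abhyankar's theorem [Abh56], a divisor exceptional over a smooth variety is ruled. So $E$ is birational to $E'\times\mathbb P^1$ for a threefold $E'$, and it has a smooth projective model. Removing suitable open subsets of the finitely many such $E$ from $X\setminus U$ leaves a scheme of dimension at most three. Hence $X$ is stratified.

(3) By Rosenlicht's cross-section theorem, in the form given in [Pop16], a $B$-variety $X'$ has a dense $B$-stable open subset isomorphic to $\mathbb G_m^a\times\mathbb A^b\times Q$, where $Q$ is its geometric quotient. For a $B$-stable subvariety $X'\subset X$ we have $\dim Q\le3$. After shrinking $Q$, this subset is open in $\mathbb P^{a+b}\times\overline Q$, with $\overline Q$ smooth and projective. Its complement is $B$-stable, so Noetherian induction gives a stratification.

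If there are finitely many orbits, each $Q$ is a point and all the $Y_j$ are projective spaces. Then Theorem 1.2(2) and Beilinson's collections give a full exceptional collection. A spherical variety has finitely many Borel orbits in every characteristic [Kno95]. ∎

We end with cubic fourfolds, for which [Fie24] treats an isolated cusp.

**Corollary 5.1.** *Let $X\subset\mathbb P^5$ be an integral cubic fourfold over an algebraically closed field, with arbitrary singularities. Then its Kuznetsov component $\mathcal A_X=\langle\mathcal O,\mathcal O(1),\mathcal O(2)\rangle^\perp$ has a categorical resolution which is a Verdier localization.*

*Proof.* If $X$ has a double point, projection from it shows that $X$ is rational. If it has a triple point, it is a cone, hence birational to the product of a threefold and $\mathbb P^1$. Otherwise it is smooth. So Theorem 1.4(1) applies.

Let $\widetilde{\mathcal A}_X\subset\widetilde{\mathcal D}$ be the right orthogonal of the exceptional collection $\pi^*\mathcal O,\pi^*\mathcal O(1),\pi^*\mathcal O(2)$. It is admissible, and by adjunction it equals $\pi_*^{-1}(\mathcal A_X)$. Hence it contains $\ker\pi_*$ and $\pi^*(\mathcal A_X\cap\operatorname{Perf}(X))$, and $\widetilde{\mathcal A}_X/\ker\pi_*\simeq\mathcal A_X$. ∎
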